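\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[sort]{cite}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Ot}{\widetilde O}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathcal D}
\DeclareMathOperator{\polylog}{polylog}

\title{Vertex Cuts, Treewidth and Load Balancing in Dynamic Graph Streams:\\
$\widetilde\Theta(n^2/\alpha)$ Space for Every Approximation Ratio $\alpha$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\vspace{-.5in}
\begin{abstract}
This paper determines, up to polylogarithmic factors, the space needed to approximate the minimum $s$--$t$ vertex cut in one pass over a stream of edge insertions and deletions. An $\alpha$-approximation takes $\widetilde\Theta(n^2/\alpha)$ bits for every $\alpha$ up to $\Omega(n/\log^2 n)$. The same holds for odd cycle transversal, treewidth, pathwidth, treedepth, longest path, longest cycle and load balancing. In particular, $O(n\polylog n)$ space only permits a ratio of $n/\polylog n$ for these problems. For load balancing, a ratio of $O(\sqrt n)$ is known to be achievable in this space when there are no deletions. The lower bounds apply to arbitrary randomized algorithms, on simple graphs in which each edge is inserted at most once.
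\end{abstract}

\section{Introduction}
Graph streams with both insertions and deletions were introduced by Ahn, Guha and McGregor~\cite{AGM12}. Edge cuts are well understood in this model: cut and spectral sparsifiers can be computed in one pass~\cite{AGM12b,KLMMS17} in \emph{semi-streaming} space~\cite{FKMSZ05}, that is, with $O(n\polylog n)$ bits on an $n$-vertex graph. For problems in which the vertices have capacities or costs, space usually has to be traded against the approximation ratio $\alpha$. Finding a matching takes $\Theta(n^2/\alpha^3)$ bits~\cite{Konrad15,AKLY16,DK20,AS22}, finding a vertex cover takes $\Theta(n^2/\alpha^2)$ bits~\cite{DK20,NS22}, and finding a dominating set takes $\widetilde\Theta(n^2/\alpha)$ bits~\cite{KK22}. Estimating the optimum can be cheaper than finding it. For example, $\Ot(n^2/\alpha^4)$ bits suffice for the size of a maximum matching~\cite{AKL17}.

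Less is known about vertex cuts and the parameters that are defined through them, such as treewidth. Values up to $k$ can be computed exactly in $\Ot(kn)$ space, and setting $k=n/\alpha$ gives an $\alpha$-approximation. This approach uses the slack in the approximation only to give up on large values. It is natural to ask whether sampling or contracting vertices saves further factors of $\alpha$, as it does for matchings. We show that no algorithm does.

\paragraph{Our Results.} The first result concerns the estimation of graph parameters.

\begin{theorem}\label{thm:main}
Let $\pi$ be any of the following: the size of a minimum $s$--$t$ vertex cut, the size of a minimum odd cycle transversal, the treewidth, the pathwidth, the treedepth, the length of a longest path, or the length of a longest cycle. There is a constant $c>0$ such that, for $1\le\alpha\le cn/\log^2n$, every randomized one-pass algorithm that $\alpha$-approximates $\pi$ in dynamic graph streams uses
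\[
 \Omega\!\left(\frac{n^2}{\alpha\log^2n}\right)
\]
bits. Conversely, $\Ot(n^2/\alpha)$ bits suffice.
\end{theorem}

The proof gives a gap version at every threshold. For instance, if $k\ge C\log n$ for a large constant $C$, then $\Omega(kn/\log n)$ bits are needed to distinguish treewidth at most $k$ from treewidth $\Omega(n/\log n)$. Up to logarithmic factors, this is the cost of storing a graph of treewidth $k$.

The second result concerns a search problem. In \emph{load balancing}, the input is a bipartite graph between clients and servers in which every client has a neighbor. Each client must be assigned to an adjacent server, and the aim is to minimize the largest number of clients assigned to one server.

\begin{theorem}\label{thm:load}
For $1\le\alpha\le n/200$, every randomized one-pass algorithm that finds an $\alpha$-approximate assignment for load balancing in dynamic graph streams uses $\Omega(n^2/\alpha)$ bits. Conversely, $\Ot(n^2/\alpha)$ bits suffice.
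\end{theorem}

The contribution of both theorems is the lower bound, and the upper bounds follow from known sketches. The lower bounds rely on deletions. They do not cover insertion-only streams, multiple passes, or global vertex connectivity.

\paragraph{Previous Work.}
Guha et al.~\cite{GMT15} gave the first sketches for vertex connectivity. Assadi and Shah~\cite{AS23} showed that $\Ot(kn)$ bits suffice to preserve all vertex cuts of size less than $k$. This is essentially optimal for \emph{exact} computation on multigraphs~\cite{SW15,AS23}, but those lower bounds do not address approximation. Chitnis and Cormode~\cite{CC19} gave $\Ot(kn)$-space algorithms and $\Omega(n\log n)$ lower bounds for treewidth and longest path with parameter $k$. Lokshtanov et al.~\cite{LMPRSZ24} gave an $\Ot(k^{O(1)}n)$-space algorithm for odd cycle transversal.

Konrad and Trehan~\cite{KT25} showed that an $\alpha$-approximate longest path can be found in dynamic streams using $\Ot(n^2/\alpha)$ bits, and that $\Omega(n^2/\alpha^3)$ bits are necessary. Theorem~\ref{thm:main} closes this gap, even when only the length is required.

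For load balancing in insertion-only streams, Konrad and Ros\'en~\cite{KR13} gave a semi-streaming $O(\sqrt n)$-approximation. Assadi et al.~\cite{ABLLW25} ruled out a ratio of $n^{1/4-o(1)}$; see~\cite{HMT26} for recent work on the associated sparsification problem. With deletions, Theorem~\ref{thm:load} raises the lower bound to $n/\polylog n$, and so separates the two models by a polynomial factor.

\paragraph{Notation and Assumptions.}
The stream defines a simple undirected graph on $n$ known vertices, where $n$ is sufficiently large, and $G$ denotes the graph at the end of the stream. An algorithm \emph{$\alpha$-approximates} $\pi$ if its output lies in $[\pi(G)/\alpha,\pi(G)]$. All algorithms must succeed with probability at least $2/3$, and running time is unrestricted. An algorithm using $S$ bits has at most $2^S$ memory states; in the lower bounds its random bits are free. The notation $\Ot$ and $\widetilde\Theta$ hides powers of $\log n$.

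The vertices $s$ and $t$ are non-adjacent and fixed in advance, and an $s$--$t$ vertex cut is a set of other vertices whose removal separates them. An odd cycle transversal is a set of vertices whose removal leaves a bipartite graph. We use three standard facts about width parameters. First, treewidth is at most pathwidth, which is at most treedepth. Second, treewidth is at least the minimum degree and does not increase under taking minors. Third, for any vertex set $X$, the treedepth of $G$ is at most $|X|$ plus the number of vertices in the largest component of $G-X$.

\section{Technical Overview}\label{sec:overview}

\subsection{Exact Computation Below a Threshold}\label{sec:upper}
We first derive the upper bound in Theorem~\ref{thm:main}. We use the standard fact that a graph with at most $r$ edges can be recovered from a linear sketch of $O(r\log n)$ bits, along with the following result.

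\begin{lemma}[Assadi and Shah~\cite{AS23}, Section 3 and its streaming implementation]\label{lem:certificate}
For every $k\ge1$, there is a one-pass dynamic stream algorithm using $\Ot(kn)$ bits that, with high probability, returns a subgraph $H$ of $G$ with the following property. For each edge $uv$ of $G$, either $uv$ is in $H$, or $H$ contains $k$ internally vertex-disjoint paths between $u$ and $v$.
\end{lemma}

Set $k=\lceil n/\alpha\rceil$. Since $\pi(G)\le n$, it is enough to output a value between $\min\{\pi(G),k\}$ and $\pi(G)$.

By Lemma~\ref{lem:certificate}, the graphs $G-X$ and $H-X$ have the same components whenever $|X|<k$. This determines $\min\{\pi(G),k\}$ for $s$--$t$ vertex cuts. For odd cycle transversal, apply the lemma with parameter $2k$ to the bipartite double cover of $G$. The graph $G-X$ is bipartite if and only if, after both copies of $X$ are removed from the cover, no vertex has its two copies in the same component.

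For the other parameters, we follow~\cite{CC19}: count the edges, and recover $G$ if there are at most $kn$ of them. If there are more, then $G$ has a subgraph of minimum degree greater than $k$. Such a subgraph has treewidth greater than $k$ and a cycle of length at least $k+2$, so we may output $k$.

\subsection{Hiding a Subdivision via Decoys}
The lower bound follows from a single statement. It says that a small-space algorithm cannot distinguish a graph containing a subdivision of a prescribed graph $F$ from a graph that falls apart when a few vertices are removed. It is proved in Section~\ref{sec:hard}.

\begin{lemma}[Hidden Subdivision]\label{lem:hide}
Let $F$ be a loopless multigraph with $m\ge1$ edges. Let $q,b,g$ be positive integers with $2^q\ge4m$ and $gb^2\ge16$. There are distributions $\D_{\rm yes}$ and $\D_{\rm no}$ over dynamic streams, on a set of $|V(F)|+4q(m+gb-1)$ vertices that includes $V(F)$, with the following properties.
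\begin{enumerate}
\item Under $\D_{\rm yes}$, the graph $G$ contains the subdivision of $F$ in which each edge is replaced by a path of length $2q+1$.
\item Under $\D_{\rm no}$, the graph $G$ is a disjoint union of graphs $G'$ and $G''$. Each component of $G''$ is bipartite and has $4b$ vertices. The graph $G'$ contains $V(F)$ and a set $X$ of fewer than $4qb$ other vertices such that $G'-X$ is a forest. Each tree of this forest contains exactly one vertex $v$ of $F$ and has $1+2q\deg_F(v)$ vertices.
\item For any one-pass algorithm using at most $qgb^2/16$ bits, the probabilities of accepting under $\D_{\rm yes}$ and under $\D_{\rm no}$ differ by at most $1/4$.
\end{enumerate}
In both distributions, each edge is inserted at most once and no edge joins two vertices of $F$.
\end{lemma}

We will take $q=\Theta(\log n)$, with $m$ and $gb$ both of order $n/\log n$. The space bound is then of order $nb$, while $|X|=O(b\log n)$.

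\paragraph{Wires and Decoys.} Each edge of $F$ is represented by a \emph{wire}, which joins its endpoints only if the parity of $q$ hidden bits has the right value. Gadgets of this kind come from Boolean hidden matching and its applications to streaming~\cite{GKKRW08,VY11,AV21}. Following Dark and Konrad~\cite{DK20}, we take the hidden bits to be entries of dense random matrices that are inserted and then mostly deleted. Some noise is left in the row and column of each hidden entry, so that the entry cannot be recovered from a row or column sum. This noise is covered by $X$.

This alone is not enough. If the noise is confined to $b$ rows and $b$ columns, an algorithm can hash the rows and columns into $O(b)$ groups, most of which avoid the noise, and recover the wires using $\Ot(b^2+n)$ bits. We therefore also leave $g-1$ dense $b\times b$ \emph{decoy} blocks in each matrix. They form small separate components, so they have little effect on $\pi$. On the other hand, any one hidden entry forms a $b\times b$ block with the noisy rows and columns, and this block looks exactly like a decoy. The entry is thus hidden among $gb^2$ positions rather than $b^2$.

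\subsection{Choosing the Hidden Graph (Proof of Theorem~\ref{thm:main})}
For the width parameters, we take $F$ to be an expander. Random cubic graphs are expanders, and bounded-degree expanders have linear treewidth.

\begin{lemma}[Bollob\'as~\cite{Bollobas88}; Grohe and Marx~\cite{GM09}]\label{lem:expander}
There is a constant $c_0>0$ such that, for every sufficiently large even $N$, some $3$-regular graph on $N$ vertices has treewidth at least $c_0N$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound was shown in Section~\ref{sec:upper}. For the lower bound, set
\[
 q=\lceil\log_2n\rceil+2,\qquad m=3\left\lfloor\frac{n}{30q}\right\rfloor,\qquad g=\lfloor m/b\rfloor,
\]
where the integer $b\in[1,m]$ is chosen below. Then $m/2\le gb\le m$, and the hypotheses of Lemma~\ref{lem:hide} hold. Every $F$ that we use has at most $m$ vertices, so the lemma requires at most $9qm\le n$ vertices. The remaining vertices are left isolated.

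For each parameter, we choose $F$ so that $\pi(G)\ge h$ under $\D_{\rm yes}$ and $\pi(G)\le\ell$ under $\D_{\rm no}$.
\begin{enumerate}
\item \emph{Vertex cut.} Let $F$ consist of $m$ parallel edges between $s$ and $t$. Under $\D_{\rm yes}$ there are $m$ internally disjoint $s$--$t$ paths. Under $\D_{\rm no}$ the set $X$ separates $s$ from $t$. Take $h=m$ and $\ell=4qb$.

\item \emph{Odd cycle transversal.} Let $F$ consist of $m/3$ disjoint triangles. Under $\D_{\rm yes}$ there are $m/3$ disjoint cycles of odd length $3(2q+1)$. Under $\D_{\rm no}$ the graph $G-X$ is bipartite. Take $h=m/3$ and $\ell=4qb$.

\item \emph{Treewidth, pathwidth and treedepth.} Let $F$ be the graph of Lemma~\ref{lem:expander} on $2m/3$ vertices. Under $\D_{\rm yes}$ it is a minor of $G$. Under $\D_{\rm no}$ each component of $G-X$ has at most $\max\{4b,6q+1\}\le7qb$ vertices. Take $h=2c_0m/3$ and $\ell=11qb$.

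\item \emph{Longest path and cycle.} Let $F$ be a cycle of length $m$. Under $\D_{\rm yes}$ there is a cycle of length $m(2q+1)$. Under $\D_{\rm no}$, removing $X$ from a path or cycle in $G'$ leaves at most $|X|+1$ pieces, each with at most $4q+1$ vertices. The path or cycle therefore has at most $(|X|+1)(4q+2)\le24q^2b$ vertices. A path or cycle in $G''$ has at most $4b$ vertices. Take $h=2qm$ and $\ell=24q^2b$.
\end{enumerate}
In each case $h/\ell\ge c_1m/(qb)$ for an absolute constant $c_1\in(0,1]$. Choose
\[
 b=\left\lfloor\frac{c_1m}{2q\alpha}\right\rfloor .
\]
If $c$ is small enough, then $1\le b\le m$ and $b=\Omega(n/(\alpha\log^2n))$. Moreover $h/\alpha\ge2\ell$.

Given an $\alpha$-approximation algorithm, accept when its output exceeds $\ell$. This happens with probability at least $2/3$ under $\D_{\rm yes}$ and at most $1/3$ under $\D_{\rm no}$. By Lemma~\ref{lem:hide}, the number of bits used exceeds
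\[
 \frac{qgb^2}{16}\ge\frac{qmb}{32}=\Omega(nb)=\Omega\!\left(\frac{n^2}{\alpha\log^2n}\right).\qedhere
\]
\end{proof}

\section{The Hard Streams}\label{sec:hard}
This section proves Lemma~\ref{lem:hide} and Theorem~\ref{thm:load}. Fix a loopless multigraph $F$ with $m$ edges, oriented arbitrarily, and positive integers $q,b,g$. The inequalities assumed in Lemma~\ref{lem:hide} are needed only in Section~\ref{sec:hybrid}. Let $N=m+gb-1$.

The construction has $q$ \emph{layers}. Layer $i\in[q]$ has a matrix $z_i\in\{0,1\}^{N\times N}$, two vertices $L_i(r,0),L_i(r,1)$ for each row $r$, and two vertices $R_i(c,0),R_i(c,1)$ for each column $c$. The \emph{edges of entry} $(r,c)$ are
\begin{equation}\label{eq:entry}
 \bigl\{L_i(r,a),\,R_i(c,a\oplus z_i[r,c])\bigr\}\qquad\text{for }a\in\{0,1\}.
\end{equation}
A \emph{layout} of layer $i$ partitions the rows into the following labeled parts:
\begin{itemize}
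\item a single \emph{wire row} $r_{i,e}$ for each $e\in E(F)$;
\item a set $A_{i,0}$ of $b-1$ \emph{cover rows};
\item sets $A_{i,1},\ldots,A_{i,g-1}$, each consisting of $b$ \emph{decoy rows}.
\end{itemize}
It also partitions the columns in the same manner, into wire columns $c_{i,e}$ and sets $B_{i,0},\ldots,B_{i,g-1}$. An entry of layer $i$ is \emph{kept} if it belongs to one of the blocks
\begin{equation}\label{eq:blocks}
 A_{i,j}\times B_{i,j}\quad(1\le j<g),
 \qquad
 \bigl(A_{i,0}\cup\{r_{i,e}\}\bigr)\times\bigl(B_{i,0}\cup\{c_{i,e}\}\bigr)\quad(e\in E(F)).
\end{equation}
The \emph{parity} of $e$ is
\[
 p_e=\bigoplus_{i=1}^q z_i[r_{i,e},c_{i,e}].
\]
For each $w\in\{0,1\}^{E(F)}$, Figure~\ref{fig:stream} defines a distribution $\D_w$ over streams. We let $\D_{\rm yes}$ and $\D_{\rm no}$ correspond to the all-ones and all-zeros vectors, respectively.

\begin{figure}[!t]
\centering
\setlength{\fboxsep}{8pt}
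\fbox{\begin{minipage}{\dimexpr\linewidth-2\fboxsep-2\fboxrule\relax}
\small
Choose the $q$ matrices and the $q$ layouts independently and uniformly at random. Within each phase, present the updates in lexicographic order.
\begin{enumerate}
\item {\bf Insertion phase:} Insert the edges~\eqref{eq:entry} of every entry of every layer.
\item {\bf Deletion phase:} Delete the edges of every entry that is not kept.
\item {\bf Connection phase:} For each edge $e=(u,v)$ of $F$:
\begin{enumerate}
\item Insert $\{u,L_1(r_{1,e},0)\}$.
\item Insert $\{R_i(c_{i,e},a),L_{i+1}(r_{i+1,e},a)\}$ for $1\le i<q$ and $a\in\{0,1\}$.
\item Insert $\{R_q(c_{q,e},\beta_e),v\}$, where $\beta_e=p_e\oplus w_e\oplus1$.
\end{enumerate}
\end{enumerate}
\end{minipage}}
\caption{Sampling a stream from $\D_w$.}\label{fig:stream}
\end{figure}

\subsection{The Final Graph}\label{sec:final}
The edges of the connection phase are distinct, and none of them lies within a layer or within $V(F)$. Hence each edge is inserted at most once, and $V(F)$ is an independent set.

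For $j\ge1$, every kept entry in a row of $A_{i,j}$ or a column of $B_{i,j}$ lies in $A_{i,j}\times B_{i,j}$. The $4b$ vertices of these rows and columns therefore induce a bipartite graph with no edges to the rest of $G$. Let $G''$ be the union of these decoy graphs.\footnote{A decoy graph need not be connected. In Lemma~\ref{lem:hide}, each decoy graph is counted as one component of $G''$; only the upper bound $4b$ on the size of a component is used.} Let $G'$ be the rest of $G$, and let $X$ consist of the $4q(b-1)$ vertices of the cover rows and columns.

The only kept entries that lie in both a wire row and a wire column are $(r_{i,e},c_{i,e})$. Consequently, $G'-X-V(F)$ consists of two disjoint paths for each $e=(u,v)$, each with $2q$ vertices. By~\eqref{eq:entry}, the path that starts at $L_1(r_{1,e},a)$ ends at $R_q(c_{q,e},a\oplus p_e)$. The vertex $u$ is attached to the start of the path with $a=0$.

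If $w_e=1$, then $v$ is attached to the end of the same path, which gives a $u$--$v$ path of length $2q+1$. If $w_e=0$, then $v$ is attached to the end of the other path, so $e$ contributes one pendant path at $u$ and one at $v$. This proves the first two properties in Lemma~\ref{lem:hide}.

\subsection{Bounding Prediction via Hypercontractivity}\label{sec:predict}
We next show that the algorithm cannot predict any single parity $p_e$, even when it is told all the others. The analytic tool is the Bonami--Beckner inequality; see~\cite[Chapter 9]{ODonnell14}. For a function $f$ on a Boolean cube with the uniform measure, write $\chi_J(y)=(-1)^{\sum_{j\in J}y_j}$ and $\widehat f(J)=\E[f\chi_J]$. The inequality states that
\begin{equation}\label{eq:bonami}
 \sum_J\delta^{|J|}\widehat f(J)^2\le\|f\|_{1+\delta}^2\qquad\text{for }0<\delta\le1.
\end{equation}
The following consequence is a form of the level-$q$ bound of Kahn et al.~\cite{KKL88}, applied to messages as in Gavinsky et al.~\cite{GKKRW08}.

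\begin{lemma}\label{lem:parity}
Let $y$ be uniform in $\{0,1\}^{[q]\times[U]}$, and let $M$ be a function of $y$ with at most $2^S$ values, where $S\ge q$. Let $T\subseteq[q]\times[U]$ contain one uniformly random element of each set $\{i\}\times[U]$, with the choices independent of one another and of $y$. Then every function $\phi$ with values in $[-1,1]$ satisfies
\[
 \bigl|\E[\phi(M,T)\chi_T(y)]\bigr|\le\left(\frac{4S}{qU}\right)^{q/2}.
\]
\end{lemma}
\begin{proof}
For each value $a$ taken by $M$, let $\mu_a=\Pr[M=a]$ and $f_a=\mathbf 1[M=a]/\mu_a$. Then $\widehat f_a(J)=\E[\chi_J(y)\mid M=a]$. Set $\delta=q/(2S)\le1/2$. Since $\|f_a\|_{1+\delta}^2=\mu_a^{-2\delta/(1+\delta)}\le\mu_a^{-2\delta}$, inequality~\eqref{eq:bonami} gives
\[
 \sum_a\mu_a\sum_{|J|=q}\widehat f_a(J)^2
 \le\delta^{-q}\sum_a\mu_a^{1-2\delta}
 \le\delta^{-q}\,2^{2\delta S}
 =\left(\frac{4S}{q}\right)^q.
\]
The second inequality uses the concavity of $x\mapsto x^{1-2\delta}$. The set $T$ is uniform over $U^q$ sets of size $q$, so Cauchy--Schwarz yields
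\[
 \bigl|\E[\phi(M,T)\chi_T(y)]\bigr|
 \le\E\bigl|\widehat f_M(T)\bigr|
 \le\Bigl(U^{-q}\sum_a\mu_a\sum_{|J|=q}\widehat f_a(J)^2\Bigr)^{1/2}
 \le\left(\frac{4S}{qU}\right)^{q/2}.\qedhere
\]
\end{proof}

For $e\in E(F)$, let $W_e$ denote the following side information: the set of kept entries in each layer, the values of all other entries, the positions $(r_{i,f},c_{i,f})$ for all $i\in[q]$ and $f\in E(F)$, and the parities $p_f$ for $f\ne e$.

\begin{lemma}\label{lem:predict}
Let $M$ be a function of $(z_1,\ldots,z_q)$ with at most $2^S$ values, where $S\ge q$. For every $e\in E(F)$ and every function $\phi$ with values in $[-1,1]$,
\[
 \bigl|\E[\phi(M,W_e)(-1)^{p_e}]\bigr|\le\left(\frac{4S}{qgb^2}\right)^{q/2}.
\]
\end{lemma}
\begin{proof}
Define the \emph{pages} of layer $i$ to be its $g-1$ decoy blocks together with the block
\[
 \bigl(A_{i,0}\cup\{r_{i,e}\}\bigr)\times\bigl(B_{i,0}\cup\{c_{i,e}\}\bigr).
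\]
These are $g$ blocks of size $b\times b$, no two of which share a row or a column. Write $T_i=(r_{i,e},c_{i,e})$ and $T=(T_1,\ldots,T_q)$. Let $Y$ record, for each layer, the \emph{unordered} set of pages, the positions $(r_{i,f},c_{i,f})$ for $f\ne e$, and the values of all entries outside the pages. Let $y$ be the vector of entries inside the pages.

We claim that $(Y,T)$ determines $W_e$. The page containing $T_i$ is the one that is not a decoy, and removing the row and column of $T_i$ from it leaves $A_{i,0}\times B_{i,0}$. Hence $(Y,T)$ determines all the blocks in~\eqref{eq:blocks}, up to the numbering of the decoys, and so it determines the kept entries. Every entry of a page is kept, so $Y$ includes the values of all entries that are not kept. Finally, the entries $(r_{i,f},c_{i,f})$ with $f\ne e$ lie outside the pages, so $Y$ determines $p_f$. This proves the claim.

Now condition on $Y$. A layout of layer $i$ that is consistent with $Y$ is specified by choosing $T_i$ to be any entry of any page and then numbering the other $g-1$ pages. Each of the $gb^2$ choices of $T_i$ thus corresponds to exactly $(g-1)!$ layouts. The layouts and matrices were chosen independently and uniformly. It follows that, given $Y$, the variables $T_1,\ldots,T_q,y$ are independent, each $T_i$ is uniform over the $gb^2$ page entries of layer $i$, and $y$ is uniform.

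Given $Y$, moreover, $M$ is a function of $y$, the variable $W_e$ is a function of $T$, and $(-1)^{p_e}=\chi_T(y)$. Apply Lemma~\ref{lem:parity} with $U=gb^2$ and average over $Y$.
\end{proof}

\subsection{Switching the Wires}\label{sec:hybrid}
It remains to prove the third property in Lemma~\ref{lem:hide}. Let $S=qgb^2/16$, and note that $S\ge q$ because $gb^2\ge16$. By averaging over the random bits, it suffices to consider a deterministic algorithm with at most $2^S$ states. Its state $M$ after the insertion phase is a function of $(z_1,\ldots,z_q)$. Write $P(w)$ for its acceptance probability under $\D_w$.

\paragraph{One Wire.} Suppose $w$ and $w'$ differ only at $e$, with $w_e=1$ and $w'_e=0$. In both distributions, the last two phases of the stream are given by the same function of $W_e$ and $\beta_e$. The algorithm's decision can therefore be written as $\psi(M,W_e,\beta_e)\in\{0,1\}$, and
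\begin{align*}
 P(w)-P(w')
 &=\E\bigl[\psi(M,W_e,p_e)-\psi(M,W_e,p_e\oplus1)\bigr]\\
 &=\E\bigl[\bigl(\psi(M,W_e,0)-\psi(M,W_e,1)\bigr)(-1)^{p_e}\bigr].
\end{align*}
Lemma~\ref{lem:predict} gives
\begin{equation}\label{eq:onewire}
 |P(w)-P(w')|\le(1/4)^{q/2}=2^{-q}.
\end{equation}

\paragraph{All Wires.} Pass from the all-zeros vector to the all-ones vector by changing one coordinate at a time. By~\eqref{eq:onewire}, the acceptance probabilities under $\D_{\rm no}$ and $\D_{\rm yes}$ differ by at most $m2^{-q}\le1/4$. This completes the proof of Lemma~\ref{lem:hide}.

\subsection{Load Balancing (Proof of Theorem~\ref{thm:load})}\label{sec:load}
A good assignment has to use most of the wires and hence reveals their bits. For this reason one layer is enough, and no logarithmic factor is lost.

\paragraph{Lower Bound.} Set
\[
 q=1,\qquad m=\lfloor n/8\rfloor,\qquad b=\lfloor m/(16\alpha)\rfloor,\qquad g=\lfloor m/b\rfloor.
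\]
Since $\alpha\le n/200$, we have $b\ge1$ and $b=\Omega(n/\alpha)$. Take any $F$ with $m$ edges, and use only the insertion and deletion phases of Figure~\ref{fig:stream}, omitting the vertices of $F$. We drop the layer index. The vertices $L(r,a)$ are the clients and the vertices $R(c,a)$ are the servers. There are $4N\le8m\le n$ of them, and we add isolated servers to reach $n$ vertices.

The optimal load is $1$. Indeed, the wire entries $(r_e,c_e)$, together with a diagonal of each block $A_j\times B_j$ for $0\le j<g$, are kept and meet every row and every column exactly once. Their edges match all the clients.

Suppose an algorithm using $S\ge1$ bits finds an assignment of load at most $\alpha$ with probability at least $2/3$. Fix its random bits so that this holds over the random stream. The client $L(r_e,0)$ is adjacent only to $R(c_e,p_e)$ and to servers of cover columns. There are fewer than $2b$ such servers, and together they receive at most $2\alpha b\le m/8$ clients. So whenever the algorithm succeeds, it assigns $L(r_e,0)$ to $R(c_e,p_e)$ for at least $7m/8$ of the edges $e$.

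Let $\widehat p_e=1$ if $L(r_e,0)$ is assigned to $R(c_e,1)$, and let $\widehat p_e=0$ otherwise. By averaging, some fixed $e$ satisfies
\[
 \Pr[\widehat p_e=p_e]\ge\frac23\cdot\frac78=\frac7{12}.
\]
The guess $\widehat p_e$ is a function of $W_e$ and of the state $M$ after the insertion phase. Lemma~\ref{lem:predict} now gives
\[
 \frac16\le\E\bigl[(-1)^{\widehat p_e}(-1)^{p_e}\bigr]\le\left(\frac{4S}{gb^2}\right)^{1/2}.
\]
Hence $S\ge gb^2/144\ge mb/288=\Omega(n^2/\alpha)$.

\paragraph{Upper Bound.} Let $k=\lceil n/\lfloor\alpha\rfloor\rceil$. Sample the servers at each of the rates $2^{-j}$ for $0\le j\le\lceil\log_2n\rceil$. For each client and each rate, count the sampled neighbors and maintain a sketch that recovers them if there are $O(k+\log n)$ of them. This takes $\Ot(kn)=\Ot(n^2/\alpha)$ bits. By a Chernoff bound, with high probability every client recovers either all of its neighbors or at least $k$ of them. Let $H$ be the recovered graph, and return an optimal assignment in $H$.

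By Hall's theorem, the optimal load in $H$ is the maximum of $\lceil|Q|/|N_H(Q)|\rceil$ over nonempty sets $Q$ of clients, where $N_H(Q)$ is the neighborhood of $Q$ in $H$. The same formula holds for $G$. For each $Q$, either $N_H(Q)=N_G(Q)$ or $|N_H(Q)|\ge k$. In the second case, $\lceil|Q|/|N_H(Q)|\rceil\le\lfloor\alpha\rfloor$. The returned assignment is therefore either optimal for $G$ or has load at most $\alpha$. This completes the proof of Theorem~\ref{thm:load}.

\subsection*{AI Disclosure} This paper, including its proofs, was written by an AI system.

\end{document}
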